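\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\m}{^{-1}}
\newcommand{\mlt}{\operatorname{Mlt}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{The two notions of solvability\\ in Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'apal and Vojt\v{e}chovsk\'y asked whether every classically solvable Moufang loop is congruence solvable. We show that the answer is negative: there is a locally finite metabelian Moufang loop of exponent $4$ that is not congruence solvable.

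On the other hand, the answer is positive for all finite Moufang loops, and more generally for all finitely generated ones. It is also positive whenever the factors of a solvable series are $2$-divisible or have only finitely many involutions. Along the way we prove that a Moufang loop is congruence solvable if and only if its multiplication group is solvable.
\end{abstract}

\maketitle

A loop is \emph{classically solvable} if it has a series of normal subloops whose factors are commutative groups. It is \emph{congruence solvable} if the factors can be chosen so that each induces an abelian congruence of the corresponding quotient, in the sense of Freese and McKenzie \cite{FM}. For groups these conditions agree, while for general loops the second is stronger. Dr\'apal and Vojt\v{e}chovsk\'y \cite[Problem 2.11]{DV1} asked whether they agree for Moufang loops.

The known results all point to a positive answer. In \cite{DV1} the two notions are shown to agree for Moufang loops of odd order, by means of a theorem of Cs\"org\H{o} \cite{Csorgo}, and under a hypothesis of $6$-divisibility, cf.~Remark \ref{Rm:Div}. In the sequel \cite{DV2} they are shown to agree for finite Moufang loops of order coprime to $3$. We are not aware of any further progress.

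Here we settle the problem, both as posed and in the finite case. We construct a Moufang loop that is an extension of one elementary abelian $2$-group by another and is not congruence solvable, cf.~Theorem \ref{Th:Counter}. This loop is uniquely $3$-divisible, so finiteness cannot be dropped from the theorem of \cite{DV2}. The restriction on the order can be dropped, however: the two notions agree in every finitely generated Moufang loop, cf.~Theorem \ref{Th:FG}. The proof is elementary and rests on the fact that a Moufang loop $Q$ is congruence solvable if and only if $\mlt(Q)$ is solvable, cf.~Theorem \ref{Th:Mlt}. For metabelian loops we also determine, up to an additive constant, how long a shortest congruence solvable series can be, cf.~Corollary \ref{Cr:Length}.

Finally, we show that the prime $2$ is the only source of counterexamples. Every classically solvable Moufang loop has a normal series in which each factor either induces an abelian congruence or has exponent $2$, cf.~Corollary \ref{Cr:Structure}. In a counterexample, every classically solvable series must have a factor $X$ such that $X$ has infinitely many involutions, $X/X^2$ is infinite, and the quotient above $X$ is not finitely generated, cf.~Theorem \ref{Th:Sufficient}.

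Section \ref{Sc:Background} contains the necessary background and Section \ref{Sc:Example} the counterexample. The positive results occupy Sections \ref{Sc:Mlt}--\ref{Sc:Two}.

\section{Background on Moufang loops and solvability}\label{Sc:Background}

\subsection{Moufang loops}

The facts in this subsection can be found in \cite{Bruck}. For a loop $Q$ we write $L_x(y)=xy$, $R_x(y)=yx$ and $M_x=R_xL_x$, and we compose mappings from right to left. The translations generate the multiplication group $\mlt(Q)$, in which the stabilizer of $1$ is the inner mapping group $\inn(Q)$. A subloop is normal if and only if it is invariant under $\inn(Q)$. The systems of blocks of $\mlt(Q)$ are precisely the partitions of $Q$ into the cosets of a normal subloop.

Moufang loops are defined by any of the equivalent identities
\begin{equation}\label{Eq:M}
 xy\cdot zx=(x\cdot yz)x,\qquad x(y\cdot xz)=(xy\cdot x)z,\qquad (zx\cdot y)x=z(x\cdot yx).
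\end{equation}
In a Moufang loop any two elements generate a group, and every inner mapping $f$ satisfies $f(xyx)=f(x)f(y)f(x)$ and $f(x^n)=f(x)^n$. The first identity of \eqref{Eq:M} says that $(L_x,R_x,M_x)$ is an \emph{autotopism}, that is, a triple $(f,g,h)$ of permutations with $f(y)g(z)=h(yz)$. The autotopisms with $h=\id$ are the triples $(R_n\m,L_n,\id)$ with $n$ in the nucleus, cf.~\cite[Lemma 1.3]{DV1}.

\subsection{Abelianess and solvability}

An \emph{abelian normal subloop} of $Q$ is a normal subloop that is a commutative group. A normal subloop is \emph{abelian in $Q$} if it induces an abelian congruence of $Q$. We will use the latter notion only through the following characterization, stated in the internal form of \cite{DV1,DV2}.

\begin{thm}[{\cite[Theorem 4.1]{SV}}]\label{Th:SV}
A normal subloop $X$ of a loop $Q$ is abelian in $Q$ if and only if $X$ is a commutative group and there are a transversal $T\ni 1$ to $X$ and $\varphi_{r,s},\psi_{r,s}\in\aut(X)$, $\theta_{r,s}\in X$ \emph{(}for $r,s\in T$\emph{)} such that $\varphi_{r,1}=\psi_{1,s}=\id$, $\theta_{r,1}=\theta_{1,s}=1$ and
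\begin{equation}\label{Eq:AbExt}
 rx\cdot sy=t\cdot\varphi_{r,s}(x)\psi_{r,s}(y)\theta_{r,s}
\end{equation}
for all $x,y\in X$, where $t$ is the element of $T\cap(rs)X$.
\end{thm}

By an \emph{affine space} we mean a set with a regular action of a commutative group, whose elements act as \emph{shifts} $a\mapsto a+\xi$. A mapping $f$ of affine spaces is \emph{affine} if $f(a+\xi)=f(a)+\lambda(\xi)$ for some homomorphism $\lambda$.

\begin{lem}\label{Lm:Affine}
A normal subloop $X$ of a loop $Q$ is abelian in $Q$ if and only if the cosets of $X$ can be made into affine spaces so that the multiplication $C\times C'\to CC'$ is affine for all cosets $C$, $C'$. In that case, for all $x,y\in X$ and $q\in Q$, the mappings $L_x$ and $R_x$ act as shifts on every coset, and
\begin{equation}\label{Eq:Assoc}
 x\cdot yq=xy\cdot q.
\end{equation}
\end{lem}
\begin{proof}
If \eqref{Eq:AbExt} holds, transport the affine structure of $X$ to $rX$ by $L_r$. Conversely, suppose that the multiplication is affine. Since $1$ is the identity element, $(1+\xi)(1+\eta)=1+\xi+\eta$ in $X$, so $X$ is a commutative group. Each $L_r:X\to rX$ is an affine bijection. Hence $(x,y)\mapsto L_t\m(rx\cdot sy)$ is an affine mapping $X\times X\to X$, which gives \eqref{Eq:AbExt}. The endomorphisms $\varphi_{r,s}$, $\psi_{r,s}$ are bijective because $Q$ is a loop, and the normalizations follow by putting $s=y=1$ or $r=x=1$. For the last claim, specialize \eqref{Eq:AbExt} to $x\cdot sy=s\cdot\varphi_{1,s}(x)y$ and $ry\cdot x=r\cdot y\psi_{r,1}(x)$.
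\end{proof}

\begin{definition}
A normal subloop $X$ of $Q$ is \emph{solvable in $Q$, of length at most $n$}, if there is a series $X=X_0\ge X_1\ge\cdots\ge X_n=1$ of normal subloops of $Q$ such that each $X_i/X_{i+1}$ is abelian in $Q/X_{i+1}$. For $X=Q$ this is a \emph{congruence solvable series}, and $Q$ is \emph{congruence solvable} if it has one.

A \emph{classically solvable series} is a series $Q=Q_0\ge\cdots\ge Q_n=1$ of normal subloops of $Q$ whose factors are commutative groups, and $Q$ is \emph{classically solvable} if it has one.
\end{definition}

If $Y\le X$ are normal subloops of $Q$ such that $Y$ is solvable in $Q$ and $X/Y$ is solvable in $Q/Y$, then clearly $X$ is solvable in $Q$.

\subsection{Central automorphisms}

The material of this subsection is well known. It is the geometric form of the triality of Glauberman \cite{Glauberman} and Doro \cite{Doro}; see \cite{Hall} for a full account.

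Let $Q$ be a loop. For $a\in Q$ and $i\in\{1,2,3\}$ let $a_i=(a,i)$ be a \emph{point of type $i$}. The \emph{lines} are the sets $\{a_1,b_2,c_3\}$ with $ab\cdot c=1$. Two points $p$, $q$ of different types lie on a unique line, whose third point we denote by $p*q$. An \emph{automorphism} is a permutation of the points that permutes the three types and permutes the lines. A \emph{central automorphism} $\tau_p$ with center $p$ is an automorphism that fixes $p$ and sends $q$ to $p*q$ whenever the type of $q$ differs from that of $p$. If it exists, it is unique and has order $2$. Let $\kappa$ be the permutation $a_i\mapsto a_{i+1}$, with indices modulo $3$.

\begin{lem}\label{Lm:Design}
A loop $Q$ is Moufang if and only if $\kappa$ is an automorphism and $\tau_p$ exists for every point $p$ of type $3$. In that case $\tau_p$ exists for every point $p$, and
\begin{equation}\label{Eq:Tau}
 \tau_{c_3}:\quad a_1\mapsto((ca)\m)_2,\quad b_2\mapsto((bc)\m)_1,\quad z_3\mapsto(cz\m c)_3.
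\end{equation}
\end{lem}
\begin{proof}
If $Q$ is Moufang, then $ab\cdot c=1$ is equivalent to $bc\cdot a=1$, and \eqref{Eq:Tau} is a central automorphism because $(bc)\m(ca)\m=(c(ab)c)\m$. The remaining central automorphisms are obtained by conjugating with $\kappa$.

Conversely, if $\kappa$ is an automorphism, then inverses are two-sided and $\tau_{c_3}$ must act on the types $1$ and $2$ as in \eqref{Eq:Tau}. Since $\tau_{c_3}$ preserves lines, $(bc)\m(ca)\m$ depends only on $c$ and $ab$. With $c=1$ we get $b\m a\m=(ab)\m$. Hence $ca\cdot bc$ depends only on $c$ and $ab$, and therefore equals $(c\cdot ab)c$.
\end{proof}

For a Moufang loop $Q$, let $G=G(Q)$ be the group generated by all $\tau_p$, and let $G_0=G_0(Q)$ be its subgroup of index $6$ that preserves each type. By uniqueness, $g\tau_pg\m=\tau_{gp}$ for $g\in G$. It follows from \eqref{Eq:Tau} that $\kappa=\tau_{1_3}\tau_{1_1}\in G$, that
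\begin{equation}\label{Eq:Product}
 (ab)_3=\tau_{1_3}(a_1*b_2),
\end{equation}
and that
\begin{equation}\label{Eq:Gen}
 \tau_{c_3}\tau_{1_3}\ \text{ acts on the types $1$, $2$, $3$ as }\ L_c\m,\ R_c\m,\ M_c,\ \text{ respectively.}
\end{equation}
The products $\tau_{p'}\tau_p$ with $p$, $p'$ of equal type generate a normal subgroup of $G$. It lies in $G_0$ and is supplemented by $\langle\tau_{1_1},\tau_{1_2},\tau_{1_3}\rangle\cong S_3$, so it equals $G_0$. Thus $G_0$ is generated by the elements \eqref{Eq:Gen} and their conjugates under $\langle\kappa\rangle$. We conclude:

\begin{lem}\label{Lm:GMlt}
The group $G_0$ induces $\mlt(Q)$ on each of the three types. In particular, $\langle G_0,\kappa\rangle$ is transitive on points, and $G$ is solvable if and only if $\mlt(Q)$ is.
\end{lem}

\section{A classically solvable Moufang loop that is not congruence solvable}\label{Sc:Example}

Gagola \cite{Gagola} expressed the multiplication in a cyclic extension of a Moufang loop in terms of a single semiautomorphism, and in \cite{DV1,DV3} quadratic mappings are used to construct abelian normal subloops that are not abelian in $Q$. Our construction is modelled on these. It replaces the cyclic group by an elementary abelian $2$-group of arbitrary rank, acting through the squaring map of an associative algebra. In such an algebra of characteristic $2$ we write $[x,y]=xy+yx$.

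\begin{prop}\label{Pr:Example}
Let $\Lambda$ be a commutative ring of characteristic $2$, let $V$ be an additive subgroup of $\Lambda$ with $v^2=0$ for all $v\in V$, and let $A$ be an associative $\Lambda$-algebra. Define $Q=\mathcal Q(A,V)$ on $A\times V$ by
\begin{equation}\label{Eq:Example}
 (x,v)(y,w)=\bigl(x+y+vy^2+w[x,y]+vw[x,y^2],\ v+w\bigr).
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $Q$ is a Moufang loop;
\item[(ii)] $X=A\times 0$ is a normal subloop, and both $X$ and $Q/X$ are elementary abelian $2$-groups;
\item[(iii)] if $Z\le Y$ are normal subloops of $Q$ with $Y/Z$ abelian in $Q/Z$, and if $(x,0),(y,0)\in Y$, then $(v[x,y],0)\in Z$ for every $v\in V$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) For $v\in V$ define $f_v:A\to A$ by $f_v(x)=x+vx^2$. Since $w^2=0$ and $[x,x^2]=0$, we have $(x+wx^2)^2=x^2$ for $w\in V$. Hence
\begin{equation}\label{Eq:f}
 f_vf_w=f_{v+w},\qquad f_0=\id,\qquad f_v(x+y)=f_v(x)+f_v(y)+v[x,y].
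\end{equation}
By \eqref{Eq:f}, the first coordinate in \eqref{Eq:Example} equals $f_w(f_w(x)+f_{v+w}(y))$. As every $f_v$ is a permutation, $Q$ is a loop with identity element $(0,0)$. Moreover, the points $(x_1,v_1)_1$, $(x_2,v_2)_2$, $(x_3,v_3)_3$ form a line if and only if
\begin{equation}\label{Eq:Line}
 v_1+v_2+v_3=0\quad\text{and}\quad f_{v_2}(x_1)+f_{v_3}(x_2)+f_{v_1}(x_3)=0.
\end{equation}
This condition is cyclically symmetric, so $\kappa$ is an automorphism. It also shows that
\[
 (x,v)_i\mapsto(f_{u_{i+1}}(x),\,v+u_i)_i
\]
is an automorphism whenever $u_1,u_2,u_3\in V$ have sum $0$. These automorphisms move any point of type $3$ to a point $(c,0)_3$. By Lemma \ref{Lm:Design}, it suffices to find a central automorphism with center $(c,0)_3$. Consider
\begin{align*}
 (x,v)_1&\mapsto(f_v(x)+f_v(c),\,v)_2,\\
 (x,v)_2&\mapsto(f_v(x+f_v(c)),\,v)_1,\\
 (x,v)_3&\mapsto(x+v(x+c)^2,\,v)_3.
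\end{align*}
This is an involution that fixes $(c,0)_3$ and interchanges the other two points of each line through $(c,0)_3$. It maps the line \eqref{Eq:Line} to the points $(y_1,v_2)_1$, $(y_2,v_1)_2$, $(y_3,v_3)_3$, where
\[
 y_1=f_{v_2}(x_2+f_{v_2}(c)),\quad y_2=f_{v_1}(x_1)+f_{v_1}(c),\quad y_3=x_3+v_3(x_3+c)^2.
\]
We must show that $f_{v_1}(y_1)+f_{v_3}(y_2)=f_{v_2}(y_3)$.

Put $\pi=v_1v_2=v_1v_3=v_2v_3$ and note that $\pi v_i=0$. By \eqref{Eq:f},
\begin{align*}
 f_{v_1}(y_1)&=f_{v_3}(x_2)+f_{v_1}(c)+v_3[x_2,c]+\pi[x_2,c^2],\\
 f_{v_3}(y_2)&=f_{v_2}(x_1)+f_{v_2}(c)+v_3[x_1,c]+\pi[x_1^2,c]+\pi[x_1,c^2].
\end{align*}
Multiplying the second equation of \eqref{Eq:Line} by $v_3$ and by $\pi$ gives
\[
 v_3(x_1+x_2)+\pi x_1^2=v_3x_3+\pi x_3^2,\qquad \pi(x_1+x_2)=\pi x_3.
\]
Therefore
\begin{equation}\label{Eq:Sum}
 f_{v_1}(y_1)+f_{v_3}(y_2)=f_{v_1}(x_3)+v_3c^2+v_3[x_3,c]+\pi[x_3^2,c]+\pi[x_3,c^2].
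\end{equation}
On the other hand,
\[
 f_{v_2}(y_3)=f_{v_2}(x_3)+v_3(x_3+c)^2+\pi[x_3,(x_3+c)^2].
\]
Since $(x_3+c)^2=x_3^2+[x_3,c]+c^2$ and $[x_3,[x_3,c]]=[x_3^2,c]$, this agrees with \eqref{Eq:Sum}.

(ii) The projection onto $V$ is a homomorphism with kernel $X$, and $(x,0)(y,0)=(x+y,0)$.

(iii) Let $q=(0,v)$, so that $(z,0)q=(z,v)$ for all $z\in A$. Then
\[
 (x,0)\cdot(y,0)q=(x+y+v[x,y],0)q,\qquad (x,0)(y,0)\cdot q=(x+y,0)q.
\]
By \eqref{Eq:Assoc} these elements are congruent modulo $Z$. Now cancel $q$ and $(x+y,0)$.
\end{proof}

For $1\le m\le\infty$, let $\Lambda_m$ be the commutative $\mathbb F_2$-algebra with $m$ generators $t_1,t_2,\dots$ and defining relations $t_i^2=0$. Let $V_m$ be the linear span of the generators, let $A_m$ be the algebra of $3\times 3$ matrices over $\Lambda_m$, and put $\mathcal Q_m=\mathcal Q(A_m,V_m)$.

\begin{thm}\label{Th:Counter}
The Moufang loop $\mathcal Q_\infty$ is locally finite of exponent $4$ and has a classically solvable series of length $2$, but it is not congruence solvable. For finite $m$, every congruence solvable series of $\mathcal Q_m$ has length greater than $\log_2(m+1)$.
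\end{thm}
\begin{proof}
The loop $\mathcal Q_\infty$ is the union of its finite subloops $\mathcal Q_m$, and $(x,v)^2=(vx^2,0)$. The classically solvable series is given by Proposition \ref{Pr:Example}(ii).

Let $m\le\infty$, let $\mathcal Q_m=Y_0\ge\cdots\ge Y_n=1$ be a congruence solvable series, and let $E_{jk}$ be the matrix units. We claim that $(\lambda E_{jk},0)\in Y_i$ whenever $j\ne k$ and $\lambda$ is a product of $2^i-1$ generators of $\Lambda_m$. This is clear for $i=0$. A product of $2^{i+1}-1$ generators has the form $t\lambda\mu$, where $t$ is a generator and $\lambda$, $\mu$ are products of $2^i-1$ generators. If $\{j,k,l\}=\{1,2,3\}$, then
\[
 t[\lambda E_{jl},\mu E_{lk}]=t\lambda\mu E_{jk},
\]
so the claim follows by induction from Proposition \ref{Pr:Example}(iii).

Since $Y_n=1$ and a product of distinct generators is nonzero, we must have $2^n-1>m$. For $m=\infty$ this is impossible.
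\end{proof}

\section{Moufang loops with a solvable multiplication group}\label{Sc:Mlt}

Throughout this section $Q$ is a Moufang loop and $G=G(Q)$. For $X\unlhd Q$, the sets $aX\times\{i\}$ will be called \emph{$X$-classes}. By \eqref{Eq:Tau}, $G$ permutes the $X$-classes and induces $G(Q/X)$ on them. Let $N_X\le G_0$ be the kernel of this action.

The abelian case of the next lemma is in essence the multiplication formula of Grishkov and Zavarnitsine \cite[Section 4]{GZ}. A version for $3$-divisible loops is a key step in \cite{DV2}.

\begin{lem}\label{Lm:Orbits}
Let $N\le G_0$ be a normal subgroup of $G$. Then the orbits of $N$ are the $X$-classes for some $X\unlhd Q$. If $N$ is solvable of derived length at most $n$, then $X$ is solvable in $Q$, of length at most $n$.
\end{lem}
\begin{proof}
As $\kappa$ normalizes $N$, the group $N$ induces the same normal subgroup of $\mlt(Q)$ on each type. The orbits of this subgroup form a system of blocks, which proves the first claim.

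Suppose that $N$ is abelian. Each $X$-class is then an affine space whose shifts are induced by $N$, and the three structures so obtained on a coset of $X$ agree. For a line $\{p,q,r\}$ and $g,h\in N$ we have
\[
 (gp)*(hq)=\tau_{gp}(hq)=g\tau_pg\m h\tau_p(r).
\]
Since $(g,h)\mapsto g\cdot\tau_p(g\m h)\tau_p$ is a homomorphism $N\times N\to N$, the operation $*$ is affine on each pair of classes. Also $\tau_{1_3}$ is affine on each class, because it normalizes $N$. By \eqref{Eq:Product} and Lemma \ref{Lm:Affine}, $X$ is abelian in $Q$.

In general, let $X_i$ correspond to the $i$th derived subgroup $N^{(i)}$. The image of $N^{(i)}$ in $G(Q/X_{i+1})$ is an abelian normal subgroup whose orbits are the $X_i/X_{i+1}$-classes. Hence $X_i/X_{i+1}$ is abelian in $Q/X_{i+1}$.
\end{proof}

Given $X\unlhd Q$ and a point $p$, let $A_p$ be the subgroup of $N_X$ generated by all $\tau_{p'}\tau_p$ with $p'$ in the $X$-class of $p$. It depends only on the class of $p$, and $gA_pg\m=A_{gp}$ for $g\in G$. In particular, all the groups $A_p$ are conjugate in $G$. Let $K_X$ be the subgroup that they generate.

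\begin{lem}\label{Lm:Ap}
Let $X\unlhd Q$. Then:
\begin{enumerate}
\item[(i)] $K_X$ is normal in $G$, and its orbits are the $X$-classes;
\item[(ii)] $A_p=[N_X,\tau_p]\unlhd N_X$, and $N_X/K_X$ is abelian;
\item[(iii)] $A_p$ is a central extension of a subgroup of $G(X)$, and it is nilpotent of class at most $2$ if $X$ is a commutative group;
\item[(iv)] if $Q/X$ is generated by $m$ elements, then $K_X$ is a product of $m+2$ of the groups $A_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $N=N_X$.

(i) Normality is clear. Let $p$ and $q$ have different types. As $q'$ runs through the class of $q$, the point $\tau_{q'}\tau_q(p)=q'*(q*p)$ runs through the class of $p$.

(ii) The group $[N,\tau_p]$ is normal in $N$, and it is generated by the elements $g\tau_pg\m\tau_p=\tau_{gp}\tau_p$ with $g\in N$. By (i) it equals $A_p$. Thus every $\tau_p$ centralizes $N/K_X$, and hence so does $N$.

(iii) We may assume that $p=1_3$. The group $H=\langle\tau_q:q\in X\times\{1,2,3\}\rangle$ contains $A_p$ and induces $G(X)$ on $X\times\{1,2,3\}$. An element of the kernel of this action fixes each such $q$. It therefore commutes with each $\tau_q$ and is central in $H$. If $X$ is a commutative group, then $A_p$ induces an abelian group on $X\times\{1,2,3\}$, by \eqref{Eq:Gen}.

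(iv) Let $S\subseteq Q$ consist of $m$ elements that generate $Q$ modulo $X$. Let $B\unlhd N$ be the product of the groups $A_p$ with $p\in\{1_1,1_2\}\cup(S\times\{3\})$, and let $\Sigma=\{p:A_p\le B\}$. Then $\Sigma$ is a union of $X$-classes.

By (ii), $p\in\Sigma$ if and only if $\tau_p$ normalizes $B$ and centralizes $N/B$. Hence $p,q\in\Sigma$ implies $\tau_p(q)\in\Sigma$, since $\tau_{\tau_p(q)}=\tau_p\tau_q\tau_p$. It follows that $\Sigma$ contains $1_3$, is closed under $*$, and is invariant under $\tau_{1_3}$ and $\kappa$. By \eqref{Eq:Tau} and \eqref{Eq:Product}, $\Sigma=P\times\{1,2,3\}$ for a subloop $P$ of $Q$. This subloop contains $X$ and $S$, so $P=Q$ and $B=K_X$.
\end{proof}

Vesanen \cite{Vesanen} proved that a finite loop with a solvable multiplication group is classically solvable. In the other direction, even a congruence solvable loop can have a nonsolvable multiplication group \cite[Section 3]{SV}. For Moufang loops there is an exact statement, with no finiteness assumption.

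\begin{thm}\label{Th:Mlt}
A Moufang loop $Q$ is congruence solvable if and only if $\mlt(Q)$ is solvable.
\end{thm}
\begin{proof}
By Lemma \ref{Lm:GMlt} we may replace $\mlt(Q)$ with $G$. If $G$ is solvable, apply Lemma \ref{Lm:Orbits} to $N=G_0$.

For the converse we use induction on the length of a congruence solvable series, the trivial loop having $G\cong S_3$. Let $X$ be the last nontrivial term of the series. Then $X$ is abelian in $Q$, and $G/N_X\cong G(Q/X)$ is solvable by induction. By Lemma \ref{Lm:Ap}(ii) it suffices to show that $K_X$ is abelian.

Equip the cosets of $X$ with the affine structures of Lemma \ref{Lm:Affine}. Every element of $\mlt(Q)$ maps cosets to cosets affinely. Hence the elements of $\mlt(Q)$ that act as a shift on each coset form an abelian normal subgroup $\Theta$. The elements of $G_0$ that induce a member of $\Theta$ on each of the three types then form an abelian group, normalized by $G_0$ and $\kappa$. This group contains $A_{1_3}$, by \eqref{Eq:Gen} and Lemma \ref{Lm:Affine}. Since $\langle G_0,\kappa\rangle$ is transitive on points, it contains every $A_p$.
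\end{proof}

\section{Finitely generated solvable Moufang loops are congruence solvable}\label{Sc:FG}

\begin{prop}\label{Pr:Extension}
Let $X$ be a normal subloop of a Moufang loop $Q$.
\begin{enumerate}
\item[(i)] If $X$ is a congruence solvable loop and $Q/X$ is finitely generated, then $X$ is solvable in $Q$.
\item[(ii)] If $X$ is a commutative group and $Q/X$ is generated by $m$ elements, then $X$ is solvable in $Q$, of length at most $\lfloor\log_2(m+2)\rfloor+2$.
\item[(iii)] If $X$ is a finite commutative group, then $X$ is solvable in $Q$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{Lm:Orbits} and \ref{Lm:Ap}(i), it suffices to bound the derived length of $K_X$.

(i) The group $G(X)$ is solvable by Theorem \ref{Th:Mlt} and Lemma \ref{Lm:GMlt}. By Lemma \ref{Lm:Ap}, $K_X$ is a product of finitely many solvable normal subgroups.

(ii) Here $K_X$ is a product of $m+2$ normal subgroups of class at most $2$. By Fitting's theorem it is nilpotent of class at most $2m+4$, so its derived length is at most $\lfloor\log_2(2m+4)\rfloor+1$.

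(iii) On each $X$-class, $K_X$ induces a finite group that is generated by nilpotent normal subgroups and is therefore nilpotent. These groups have degree $|X|$, so their derived lengths are bounded.
\end{proof}

Part (ii) already shows that a finitely generated classically solvable Moufang loop is congruence solvable. Classical solvability is often defined by a subnormal series, as in \cite{SV}. We prefer not to rely on a comparison of the two definitions, and so we prove the result in the a priori stronger form.

Let $X'$ be the least normal subloop of a loop $X$ such that $X/X'$ is a commutative group. Call $X$ \emph{Bruck solvable} if the series $X\ge X'\ge X''\ge\cdots$ reaches $1$. This is equivalent to the existence of a subnormal series whose factors are commutative groups, and it is inherited by subloops and quotients.

\begin{lem}\label{Lm:Bruck}
Let $X$ be a Bruck solvable normal subloop of a Moufang loop $Q$. Then there is $Y\unlhd Q$ such that $Y\le X'$ and the loop $X/Y$ is congruence solvable.
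\end{lem}
\begin{proof}
Identify $X$ with the class $X\times\{3\}$. By \eqref{Eq:Gen}, $A_{1_3}$ induces on $X$ the group $\mathcal M=\langle M_x|_X:x\in X\rangle$. The setwise stabilizer of this class in $G_0$ normalizes $A_{1_3}$, and it induces on $X$ all elements of $\mlt(X)$ and of $\inn(Q)$. These mappings therefore permute the orbits of the derived group $\mathcal M'$. So the orbits are the cosets of a normal subloop $Y$ of $X$, and $Y$ is invariant under $\inn(Q)$. Hence $Y\unlhd Q$. Since $\mathcal M$ induces an abelian group on $X/X'$, we have $Y\le X'$.

In $Z=X/Y$ the mappings $M_z$ commute with each other. Apply Lemma \ref{Lm:Ap} to $Z$ as a normal subloop of itself. The group $G_0(Z)$ is the product of the three conjugate normal subgroups $A_{1_1}$, $A_{1_2}$, $A_{1_3}$. The derived subgroup of $A_{1_3}$ acts trivially on type $3$. Its elements are thus autotopisms $(R_n\m,L_n,\id)$, so it embeds into the nucleus of $Z$. The nucleus is a solvable group, because $Z$ is Bruck solvable. Therefore $G_0(Z)$ is solvable, and $Z$ is congruence solvable by Lemma \ref{Lm:Orbits}.
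\end{proof}

\begin{thm}\label{Th:FG}
The following conditions are equivalent for a finitely generated Moufang loop $Q$, and in particular for a finite one:
\begin{enumerate}
\item[(i)] $Q$ is Bruck solvable,
\item[(ii)] $Q$ is classically solvable,
\item[(iii)] $Q$ is congruence solvable,
\item[(iv)] $\mlt(Q)$ is solvable.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (iii) implies (ii) and (ii) implies (i). The equivalence of (iii) and (iv) is Theorem \ref{Th:Mlt}. Assume (i). Lemma \ref{Lm:Bruck} yields normal subloops $Q=X_0\ge X_1\ge\cdots$ of $Q$ with $X_{i+1}\le X_i'$ and $X_i/X_{i+1}$ congruence solvable. Then $X_i$ lies in the $i$th derived subloop of $Q$, so the series reaches $1$. By Proposition \ref{Pr:Extension}(i), each $X_i/X_{i+1}$ is solvable in $Q/X_{i+1}$.
\end{proof}

Together with Glauberman's Odd Order Theorem \cite[Theorem 16]{Glauberman}, by which Moufang loops of odd order are Bruck solvable, this recovers the odd order result of \cite{DV1} without the use of \cite{Csorgo}. Combining Proposition \ref{Pr:Extension}(ii) with Theorem \ref{Th:Counter}, we also get:

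\begin{cor}\label{Cr:Length}
Let $Q$ be a Moufang loop with an abelian normal subloop $X$ such that $Q/X$ is a commutative group generated by $m\ge1$ elements. Then $Q$ has a congruence solvable series of length at most $\lfloor\log_2(m+2)\rfloor+3$. The finite loop $\mathcal Q_m$ is of this kind and has no such series of length less than $\lfloor\log_2(m+1)\rfloor+1$.
\end{cor}

\section{Abelian normal subloops and the prime two}\label{Sc:Two}

In this section $X$ is an abelian normal subloop of a Moufang loop $Q$, with no assumption on $Q/X$. Put $X^k=\{x^k:x\in X\}$ and $\Omega=\{x\in X:x^2=1\}$. These subgroups are normal in $Q$, since inner mappings preserve powers. Call $X$ \emph{linear in $Q$} if every inner mapping of $Q$ restricts to an automorphism of $X$. The following is a variation on \cite[Lemma 4.1]{DV1}.

\begin{lem}\label{Lm:Linear}
The subloop $X^2$ is linear in $Q$, and $X/\Omega$ is linear in $Q/\Omega$.
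\end{lem}
\begin{proof}
For $f\in\inn(Q)$ and $x,y\in X$ we have
\[
 f(xy)^2=f(x^2y^2)=f(xy^2x)=f(x)^2f(y)^2=f(x^2)f(y^2).\qedhere
\]
\end{proof}

\subsection{A ring attached to a linear subloop}

Throughout this subsection, $X$ is linear in $Q$. In the loop ring $\mathbb ZQ$, consider the additive subgroup generated by the elements
\begin{equation}\label{Eq:Rel}
 g(ab)-g(a)-g(b)+g(1),\qquad g\in\mlt(Q),\ a,b\in X.
\end{equation}
It is invariant under $\mlt(Q)$, so it is an ideal. Let $\A$ be the quotient ring, which need not be associative. Each element \eqref{Eq:Rel} is supported on one coset of $X$. Hence $\A=\bigoplus_{C\in Q/X}\A_C$, and $\mlt(Q)$ permutes the summands transitively.

If $g(X)=X$, then $g=L_ch$ with $c\in X$ and $h\in\inn(Q)$, so $g$ is affine on $X$ by linearity. The element \eqref{Eq:Rel} then lies in the kernel of $\mathbb ZX\to\mathbb Z\oplus X$, $a\mapsto(1,a)$. This kernel is generated by the elements \eqref{Eq:Rel} with $g=\id$. Thus $\A_X\cong\mathbb Z\oplus X$, and we may regard $Q$ as a subset of $\A$. The set $U=\{a-1:a\in X\}$ is an additive group isomorphic to $X$, and $xy=0$ for all $x,y\in U$.

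Let $I$ be the kernel of the natural homomorphism $\A\to\mathbb Z(Q/X)$. Then $I=\bigoplus I_C$ with $I_C=I\cap\A_C$, and for $u\in C$ we have $I_C=uU=Uu$ and $C=u+I_C$. Since $Q$ spans $\A$, the identities \eqref{Eq:M}, as well as $x\cdot yx=xy\cdot x$ and $x\m\cdot xy=y=yx\cdot x\m$, hold for all $x\in Q$ and $y,z\in\A$.

An ideal $J$ of $\A$ is \emph{homogeneous} if it is the sum of the groups $J_C=J\cap\A_C$. We write $JJ$ for the additive span of the products of two elements of $J$, and we put $X_J=Q\cap(1+J)$.

\begin{lem}\label{Lm:Ideals}
Let $J\subseteq I$ be a homogeneous ideal. Then $X_J$ is a normal subloop of $Q$ contained in $X$, $JJ$ is a homogeneous ideal, and $X_J/X_{JJ}$ is abelian in $Q/X_{JJ}$.
\end{lem}
\begin{proof}
The subloop $X_J$ is the kernel of $Q\to\A/J$, and its cosets are the sets $u+J_C$ with $u\in C$. For $u\in Q$ and $\xi,\eta\in J$, the identities \eqref{Eq:M} give
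\[
 u(\xi\eta)=(u\xi u)(u\m\eta),\qquad (\xi\eta)u=(\xi u\m)(u\eta u).
\]
So $JJ$ is an ideal, and it is clearly homogeneous. The cosets of $X_J/X_{JJ}$ are affine spaces over the groups $J_C/(JJ)_C$, and $(u+\xi)(v+\eta)\equiv uv+\xi v+u\eta$ modulo $JJ$. Now apply Lemma \ref{Lm:Affine}.
\end{proof}

For $\xi\in\A$, let $L_\xi$ and $R_\xi$ be the operators of left and right multiplication by $\xi$ on $\A$.

\begin{lem}\label{Lm:D}
For $x,y\in U$ put $D_{x,y}=L_xL_y$. Then $D_{x,y}$ is a derivation of $\A$, and
\[
 4D_{x,y}R_uD_{z,w}=0
\]
for all $x,y,z,w\in U$ and $u\in Q$.
\end{lem}
\begin{proof}
Let $a=1+x$, $b=1+y$, $D=D_{x,y}$ and $D'=D_{z,w}$. From $a^2=1+2x$ and $L_a^2=L_{a^2}$ we get $L_x^2=0$, and hence $L_xL_y=-L_yL_x$. Similarly, $R_x^2=0$ and $R_xR_y=-R_yR_x$.

Write $uau\m=1+x'$, where $x'\in U$ and $x'u=ux$. Then
\[
 aua=(a\cdot uau\m)u=(1+x+x')u=u+xu+ux.
\]
The Moufang identity $R_aR_uR_a=R_{aua}$ thus reads $R_xR_uR_x=R_{xu+ux}-R_xR_u-R_uR_x$. The right hand side is additive in $x$, so
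\begin{equation}\label{Eq:Skew}
 R_xR_uR_y=-R_yR_uR_x.
\end{equation}

Next, $(L_{ab}\m L_aL_b,\ R_{ab}\m R_aR_b,\ M_{ab}\m M_aM_b)$ is an autotopism of $Q$. Its first two components fix $1$, because $ab=ba$. All three components are therefore equal to one automorphism $\beta$ of $Q$, and hence of $\A$. We have
\[
 \beta=(1-L_x-L_y)(1+L_x)(1+L_y)=1+L_xL_y,
\]
and in the same way $\beta=1+R_xR_y$. Thus $D=R_xR_y$ and $D^2=0$. By \eqref{Eq:Skew}, $DR_uD=-R_x^2R_uR_y^2=0$. The equality $R_{\beta u}=\beta R_u\beta\m=(1+D)R_u(1-D)$ now becomes
\begin{equation}\label{Eq:Der}
 R_{Du}=DR_u-R_uD.
\end{equation}
By linearity \eqref{Eq:Der} holds for all $u\in\A$, that is, $D$ is a derivation.

By \eqref{Eq:Skew}, the operator $DR_uD'=R_xR_yR_uR_zR_w$ changes sign when two neighbouring variables among $x,y,z,w$ are interchanged. Hence $DR_uD'=D'R_uD$, and in particular $DD'=D'D$.

For $u\in Q$, write $Du=su$ and $D'u=s'u$ with $s,s'\in U$. Since $D$ and $D'$ are derivations that annihilate $U$,
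\[
 DD'u=s'(su)=-s(s'u)=-D'Du.
\]
So $2DD'=0$. Finally, applying \eqref{Eq:Der} twice gives
\[
 R_{DD'u}=DD'R_u+R_uD'D-2DR_uD',
\]
and multiplying by $2$ finishes the proof.
\end{proof}

\begin{lem}\label{Lm:Four}
The ideal $J=II$ satisfies $4JJ=0$.
\end{lem}
\begin{proof}
The ideal $J$ is spanned by the products $(zu)\eta$ with $z\in U$, $u\in Q$ and $\eta\in I$. By \eqref{Eq:M}, $(zu)\eta=(z\cdot u\eta u)u\m$, and $u\eta u\in I$ is a sum of elements $wv$ with $w\in U$, $v\in Q$. Therefore every element of $J$ is a sum of elements of the form
\begin{equation}\label{Eq:Span}
 (Dv)u,\qquad D=D_{z,w},\quad z,w\in U,\quad u,v\in Q.
\end{equation}
By Lemma \ref{Lm:D}, every $4D_{x,y}$ annihilates $J$.

Let $\xi\in J$ and let $D$, $u$, $v$ be as in \eqref{Eq:Span}. Then $4\xi\cdot Dv=4D(\xi v)-4(D\xi)v=0$. Applying this to $u\m\xi\in J$ and using \eqref{Eq:M}, we obtain
\[
 4\xi\cdot(Dv)u=4u(u\m\xi\cdot Dv)u=0.\qedhere
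\]
\end{proof}

\begin{prop}\label{Pr:Linear}
Let $X$ be an abelian normal subloop that is linear in a Moufang loop $Q$. Then:
\begin{enumerate}
\item[(i)] there is $Z\unlhd Q$ such that $Z\le X$, $Z^4=1$ and $X/Z$ is solvable in $Q/Z$, of length at most $2$;
\item[(ii)] $X^2$ is solvable in $Q$, of length at most $2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J=II$ and use Lemmas \ref{Lm:Ideals} and \ref{Lm:Four}. For (i), take the series $X=X_I\ge X_J\ge X_{JJ}=Z$, and note that $(1+x)^4=1+4x$ for $x\in U$. For (ii), take the series $X^2=X_{2I}\ge X_{4J}\ge X_{16JJ}=1$.
\end{proof}

\subsection{Consequences for solvability}

\begin{thm}\label{Th:Two}
Let $X$ be an abelian normal subloop of a Moufang loop $Q$.
\begin{enumerate}
\item[(i)] The subloop $X^4$ is solvable in $Q$, of length at most $2$.
\item[(ii)] If $X$ is $2$-divisible or has no involutions, then $X$ is solvable in $Q$, of length at most $2$.
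\item[(iii)] If $X/X^2$ is finite or $X$ has finitely many involutions, then $X$ is solvable in $Q$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Apply Proposition \ref{Pr:Linear}(ii) to $X^2$, which is linear by Lemma \ref{Lm:Linear}.

(ii) In the first case $X=X^4$. In the second case $X$ is linear by Lemma \ref{Lm:Linear}, and $Z=1$ in Proposition \ref{Pr:Linear}(i).

(iii) If $X/X^2$ is finite, then so is $X/X^4$, and we are done by (i) and Proposition \ref{Pr:Extension}(iii). Suppose that $\Omega$ is finite. Then $\Omega$ is solvable in $Q$ by Proposition \ref{Pr:Extension}(iii). The subloop $X/\Omega$ is linear in $Q/\Omega$. Being isomorphic to $X^2$, it has only finitely many elements of order dividing $4$. The subloop $Z$ that Proposition \ref{Pr:Linear}(i) provides for $X/\Omega$ is therefore finite, and Proposition \ref{Pr:Extension}(iii) applies once more.
\end{proof}

The length $2$ in parts (i) and (ii) cannot be reduced. Take a nonassociative commutative Moufang loop $Q$ of order $81$ and exponent $3$, with generators $a$, $b$, $c$. The subloop $X$ generated by $a$, $b$ and the center is an abelian normal subloop of order $27$. It violates \eqref{Eq:Assoc}, since $a\cdot bc\ne ab\cdot c$.

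Refining each factor $X$ of a classically solvable series by $X\ge X^2\ge X^4\ge1$, we obtain from Theorem \ref{Th:Two}(i):

\begin{cor}\label{Cr:Structure}
Every classically solvable Moufang loop $Q$ has a series $Q=Q_0\ge\cdots\ge Q_n=1$ of normal subloops in which each factor $Q_i/Q_{i+1}$ is either abelian in $Q/Q_{i+1}$ or an elementary abelian $2$-group.
\end{cor}

Proposition \ref{Pr:Extension}(ii) and Theorem \ref{Th:Two}(iii), applied to one factor at a time, give:

\begin{thm}\label{Th:Sufficient}
Let $Q=Q_0\ge\cdots\ge Q_n=1$ be a classically solvable series of a Moufang loop. Suppose that each factor $X=Q_i/Q_{i+1}$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $Q/Q_i$ is finitely generated,
\item[(b)] $X/X^2$ is finite,
\item[(c)] $X$ has finitely many involutions.
\end{enumerate}
Then $Q$ is congruence solvable. In particular, a classically solvable Moufang loop in which every element has finite odd order is congruence solvable.
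\end{thm}

\begin{remark}\label{Rm:Div}
Corollaries 4.4 and 4.5 of \cite{DV1} are stated for $6$-divisible Moufang loops $Q$. They are deduced from \cite[Theorem 4.3]{DV1}, which requires the abelian normal subloop $X$ itself to be $2$-divisible. This is automatic when $Q$ is finite, but in general a subgroup of a divisible group need not be $2$-divisible. As far as solvability is concerned, condition (b) covers every case reached by that argument, with no assumption at the prime $3$.
\end{remark}

We have not been able to decide whether divisibility of $Q$ alone suffices in the infinite case.

\begin{prob}
Is every $2$-divisible classically solvable Moufang loop congruence solvable?
\end{prob}

\end{document}
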